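\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Counting Generic Integral Manifolds\\ for Weight Two Period Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent{\it Proof. }}{\hfill$\Box$\par\medskip}

\newcommand{\C}{{\bf C}}
\newcommand{\tr}{{}^t\kern-0.9pt}
\newcommand{\half}{\tfrac12}
\newcommand{\Ch}{\mathrm{Ch}}

\begin{document}

\maketitle

\begin{abstract}
For every generic integral element of the Griffiths distribution on a
weight two period domain, we determine the exact number of variables in
the arbitrary functions on which the tangent integral manifolds depend.
This number is at least two if $h^{1,1}>1$, and it can be much smaller
than the linearized equations predict. For elements spanned by maps of
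rank one we also determine the number of functions.
\end{abstract}

\section{Introduction}

This note measures the flexibility of a class of local variations of
Hodge structure. Let
\[
  D = SO(2p,q)/U(p)\times SO(q)
\]
be the period domain of weight two with $h^{2,0}=p$ and $h^{1,1}=q$.
Period maps of families of surfaces are tangent to the Griffiths
distribution on $D$ \cite{Griff}, whose fiber is
$\mathrm{Hom}(H^{2,0},H^{1,1})$. For $p=2$ it is a contact distribution,
and its maximal integral manifolds depend on one function of $q$
variables. For larger $p$ the integral manifolds of greatest dimension
are often rigid; see \cite{Carlson,CKT,Mayer}.

Carlson and Toledo \cite{CT} singled out the integral elements which they
called generic. The integral manifolds tangent to such an element are
given by $p-1$ functions with commuting Hessians, and the main theorem of
\cite{CT} says that they form an infinite-dimensional family. The family
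constructed there for general $q$ depends on functions of one variable,
and the construction assumes that one of the Hessians has distinct
eigenvalues. Carlson, Green and Griffiths \cite{CGG} later surveyed the
subject and applied the Cartan--K\"ahler theory to an example.

Commuting Hessians also occur in the study of flat normal bundles
\cite{DFT}. Those which are diagonal in a curvilinear coordinate system
belong to the classical theory of orthogonal coordinates and their
Combescure transforms, and orthogonal coordinates depend on $q(q-1)/2$
functions of two variables \cite{Tsarev,Zakharov}. That theory does not
account for all solutions when the joint eigenvalues collide or three of
them are collinear. Nor does it apply to complex symmetric matrices which
cannot be diagonalized.

We shall treat all generic elements, with no condition on eigenvalues or
Jordan type. Theorem \ref{main} gives the exact number of variables on
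which the tangent integral manifolds depend. The lower bound comes from
sums of plane waves which do not interact. The main point is that no
family of solutions has a higher order of growth than these sums. This
cannot be seen from the linearized equations: in an example they predict
$q-1$ variables, while the true number is $\lfloor q/2\rfloor$. Theorem
\ref{count} gives the number of functions whenever the Hessians at the
base point can be diagonalized. One case of it rests on Theorem
\ref{explicit}, which adapts Zakharov's method to give every solution in
the classical situation.

\section{Generating functions and the main results}

Throughout, $p,q\ge2$. We identify $H^{2,0}$ with $\C^p$, and $H^{1,1}$
with $\C^q$ and its complex dot product. In the local model of \cite{CT},
a point of $D$ is a pair consisting of a $q\times p$ matrix $X$ and a
$p\times p$ matrix $Z$ with $Z+\tr Z=\tr XX$. The distribution is given
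by $dZ=\tr X\,dX$. Germs of integral manifolds at the origin thus
correspond to germs of submanifolds of $X$-space on which
\begin{equation}
  \tr dX\wedge dX=0 . \label{isotropic}
\end{equation}
An integral element is a space $S$ of $q\times p$ matrices on which the
commutator $(\phi,\psi)=\tr\phi\,\psi-\tr\psi\,\phi$ vanishes. It is
\emph{generic} if, for some $v\in\C^p$, the map $\phi\mapsto\phi(v)$ is
an isomorphism of $S$ with $\C^q$.

We use the following facts from \cite{CT}. Taking $v=e_1$, one has
\[
  S=\{\,[\,u,A_2u,\dots,A_pu\,] \mid u\in\C^q\,\},
\]
where $A=(A_2,\dots,A_p)$ is a system of commuting symmetric matrices.
The germs of integral manifolds with tangent space $S$ are the graphs
$X=[\,u,\nabla f_2,\dots,\nabla f_p\,]$, where $f=(f_2,\dots,f_p)$ is a
holomorphic germ such that
\begin{equation}
  [H_{f_i},H_{f_j}]=0,\qquad f_j(u)=\half\,u\cdot A_ju+O(|u|^3).
  \label{pde}
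\end{equation}
Here $H_{f_j}$ is the Hessian matrix.

Let $\nu_k(S)$ be the dimension of the Zariski closure of the set of
$k$-jets at $0$ of solutions of (\ref{pde}). Only jets of actual
solutions are counted. The $k$-jets of $r$ arbitrary functions of $d$
variables form a space of dimension $rk^d/d!+O(k^{d-1})$. So the growth
of $\nu_k(S)$ gives a precise meaning to the number of variables and the
number of functions.

\begin{definition}\label{defd}
For a subspace $K\subset\C^p$ of codimension two, put
\[
  V_K=\{\,\xi\in\C^q \mid \xi\cdot\phi(w)=0
       \hbox{ for all } \phi\in S,\ w\in K\,\}.
\]
The \emph{characteristic cone} $\Xi$ is the union of the $V_K$. Set
\[
  d_1(S)=\max_K\,\dim V_K,\qquad d_2(S)=\max_I\,\dim(\Xi\cap I),
\]
where $I$ runs over the isotropic subspaces of $\C^q$, and let $d(S)$ be
the larger of these two numbers.
\end{definition}

\begin{theorem}\label{main}
Let $S$ be any generic integral element, and let $d=d(S)$. Then $d\ge2$,
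and the integral manifolds tangent to $S$ depend on functions of exactly
$d$ variables: there is a constant $C$ such that
\[
  \binom{k+d}{d}-\binom{d+2}{2}\ \le\ \nu_k(S)\ \le\ Ck^d
  \qquad\hbox{for all } k\ge2 .
\]
\end{theorem}

\noindent
The proof gives the lower bound already for polynomial solutions, and the
upper bound even for formal ones.

Call $S$ \emph{diagonal} if it is spanned by matrices of rank one, that
is, if the $A_j$ can be simultaneously diagonalized. The joint
eigenvalues $\lambda_1,\dots,\lambda_q\in\C^{p-1}$, listed with
multiplicity, form the \emph{spectrum} of $S$.

\begin{theorem}\label{count}
Let $S$ be generic and diagonal. Then $d=d(S)$ is the largest number of
points of the spectrum on one line, counted with multiplicity, and
\[
  \nu_k(S)=r\,\frac{k^d}{d!}+O(k^{d-1}).
\]
If $d=2$, then $r=q(q-1)/2$. If $d\ge3$, then $r$ is the largest size of
a set of lines, each containing $d$ points of the spectrum, no two of
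which share a point of the spectrum.
\end{theorem}

\noindent
Thus for $d=2$ every pair of eigenvalues contributes a function, while
for $d\ge3$ two lines through the same eigenvalue cannot both contribute.

\begin{theorem}\label{explicit}
Suppose that the spectrum of $S$ consists of $q$ distinct points, no
three on a line. Then formula (\ref{dress}) below parametrizes the germs
tangent to $S$ bijectively by $q(q-1)/2$ holomorphic germs in two
variables, vanishing at the origin, and $(p-1)q$ holomorphic germs in one
variable, vanishing to order at least two. Moreover, for $k\ge2$,
\[
  \nu_k(S)=\binom q2\left(\binom k2-1\right)+(p-1)q(k-2).
\]
\end{theorem}

\section{Integral elements and their characteristic cones}

The linear algebra of this section is valid over any algebraically closed
field containing $\C$, and we shall need it in that generality. We write
$d(A)$, $V_K(A)$, and so on, when the matrices must be specified.

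Put $A_w=w_1+w_2A_2+\dots+w_pA_p$. Since $A_w$ is symmetric, $V_K$ is the
common kernel of the $A_w$ with $w\in K$. In particular it is invariant
under the $A_j$, and $\Xi$ is the closed cone on which
$[\,\xi,A_2\xi,\dots,A_p\xi\,]$ has rank at most two. If $e_1\in K$, then
$V_K=0$. Otherwise $K$ is the space of affine functions
$w_1+\sum_{j\ge2}w_jt_j$ which vanish on a line $L\subset\C^{p-1}$, and we
write $V_L$ for $V_K$. If $L$ passes through $\lambda$ with direction
$\gamma=(\gamma_2,\dots,\gamma_p)$, then $\xi\in V_L$ if and only if
\begin{equation}
  A_j\xi=\lambda_j\xi+\gamma_j\eta\qquad(j=2,\dots,p)
  \label{line}
\end{equation}
for some vector $\eta$. Thus $A_j=\lambda_j+\gamma_jN$ on $V_L$, for a
single operator $N$.

Let $V^\mu$, for $\mu\in\C^{p-1}$, be the joint generalized eigenspaces
of the $A_j$. They are mutually orthogonal, hence nondegenerate. We write
$\xi\wedge\eta$ for the matrix $\xi\,\tr\eta-\eta\,\tr\xi$.

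\begin{lemma}\label{linalg}
(a) $V_L$ is contained in the sum of the $V^\mu$ with $\mu\in L$.

(b) Let $\xi$ and $\gamma$ be nonzero. Then
$[\gamma_jA_i-\gamma_iA_j,\ \xi\,\tr\xi]=0$ for all $i,j$ if and only if
$\xi\in V_L$ for some line $L$ with direction $\gamma$.

(c) $d_1(A)\ge2$.
\end{lemma}

\begin{proof}
If $\mu\notin L$, some $w$ vanishes on $L$ but not at $\mu$, and $A_w$ is
invertible on $V^\mu$. This gives (a). The commutator in (b) equals
$(\gamma_jA_i-\gamma_iA_j)\xi\wedge\xi$. It vanishes for all $i,j$
exactly when $A_j\xi\equiv\gamma_j\eta$ modulo $\xi$ for some $\eta$,
which is (\ref{line}). For (c), take a plane invariant under all the
$A_j$. Commuting $2\times2$ matrices span a space of dimension at most
two, so the $w$ for which $A_w$ kills this plane form a subspace of
codimension at most two.
\end{proof}

If $A$ is diagonalizable, the inclusion in (a) is an equality. Then $\Xi$
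is a finite union of nondegenerate subspaces $V_L$, so that
\begin{equation}
  d_2(A)<d_1(A)=d(A). \label{diagd}
\end{equation}
This proves the first assertion of Theorem \ref{count}.

By (b), the plane wave $\gamma\,(\xi\cdot u)^m$ solves the linearization
of (\ref{pde}) at the quadratic solution, for suitable $\gamma\ne0$,
exactly when $\xi\in\Xi$. So the linearized equations have solutions
depending on $\dim\Xi$ variables. The following example shows that $d_1$,
$d$ and $\dim\Xi$ can all differ.

\medskip\noindent{\bf Example.}
Let $q=p+1\ge4$. Take a basis $y,x_2,\dots,x_p,z$ of $\C^q$ whose only
nonzero products are $y\cdot z=x_j\cdot x_j=1$. Let $A_j$ send $y$ to
$x_j$, send $x_j$ to $z$, and kill the other basis vectors. These
operators are symmetric and commute. Only lines through the origin have
$V_L\ne0$, and for the line with direction $\gamma$ the space $V_L$ is
spanned by $z$ and $\sum\gamma_jx_j$. Hence $\Xi=z^\perp$, which contains
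a maximal isotropic subspace, and
\[
  d_1=2,\qquad d=d_2=\lfloor q/2\rfloor,\qquad \dim\Xi=q-1 .
\]

\medskip
Now let $B$ be a system of commuting symmetric matrices over an
algebraically closed field $F\supset\C$. We say that the complex system
$A$ is a \emph{specialization} of $B$ if every complex polynomial which
vanishes at $B$ vanishes at $A$.

\begin{lemma}\label{special}
For given positive integers $n$ and $r$, each of the following properties
passes from $B$ to any specialization:
\begin{itemize}
\item[(i)] $d_1\ge n$;
\item[(ii)] $d_2\ge n$;
\item[(iii)] some $V_K$ contains a degenerate subspace of dimension $n$;
\item[(iv)] there are $r$ mutually orthogonal subspaces of dimension $n$,
each contained in some $V_K$.
\end{itemize}
\end{lemma}

\begin{proof}
Each property asserts the existence of a point in a product of
Grassmannians which, together with the matrices, satisfies a Zariski
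closed condition defined over $\C$. For (ii) the point is a maximal
isotropic subspace $I$, and the condition $\dim(\Xi\cap I)\ge n$ is closed
by semicontinuity of fiber dimension in a projective family. By
elimination theory each property is equivalent to the vanishing of
certain complex polynomials in the matrices, the same over $F$ as over
$\C$.
\end{proof}

\section{Upper bounds}

The equations (\ref{pde}) may be very singular at $A$. We therefore pass
to the generic points of their irreducible components, in the sense of
differential algebra. The tools are the Ritt--Raudenbush theorem and
Kolchin's dimension polynomial \cite{Kolchin}, which we compute with
K\"ahler differentials as in Johnson \cite{Johnson}.

Let $\mathcal R$ be the polynomial ring over $\C$ in indeterminates
$y_{j,\alpha}$, standing for the derivatives $\partial^\alpha f_j$, with
its derivations $\partial_1,\dots,\partial_q$. Let $\mathcal R_k$ be the
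subring generated by those with $|\alpha|\le k$. The Ritt--Raudenbush
theorem states that every radical differential ideal of $\mathcal R$ is a
finite intersection of prime differential ideals. Apply it to the radical
differential ideal generated by the entries of the commutators of the
Hessians. A formal solution $f$ of (\ref{pde}) defines a differential
homomorphism $\mathcal R\to\C[[u]]$. Its kernel is prime, so it contains
one of these finitely many primes $P$. Call such a $P$ \emph{relevant}.
The $k$-jet of $f$ at $0$ is a zero of $P\cap\mathcal R_k$. Consequently
\begin{equation}
  \nu_k(S)\le\max_{P\ \mathrm{relevant}}\omega_P(k),\qquad
  \omega_P(k)=\dim\,\mathcal R_k/(P\cap\mathcal R_k).
  \label{kolchin}
\end{equation}

Fix a relevant $P$. Let $F$ be an algebraic closure of the fraction field
of $\mathcal R/P$; the $\partial_a$ extend uniquely to $F$. The images of
the Hessians are commuting symmetric matrices $B_2,\dots,B_p$ over $F$,
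and $A$ is a specialization of $B$ because $P$ is relevant.

Let $\delta:F\to\Omega$ be the universal $\C$-linear derivation, and let
$\Omega_k$ be the $F$-span of the $\delta y_{j,\alpha}$ with
$|\alpha|\le k$. In characteristic zero, $\dim_F\Omega_k=\omega_P(k)$.
The $\partial_a$ act on $\Omega$ by Lie derivatives, which commute with
$\delta$. This makes
\[
  M=\bigoplus_k\Omega_k/\Omega_{k-1}
\]
a graded module over $F[\xi_1,\dots,\xi_q]$. It is generated by the
classes $m_j$ of the $\delta y_{j,0}$, and the class of
$\delta y_{j,\alpha}$ is $\xi^\alpha m_j$. Let $\Ch\subset F^q$ be the
support of $M$. If $\Ch\subset\{0\}$, then $\omega_P$ is bounded.
Otherwise the theory of Hilbert polynomials gives
\begin{equation}
  \omega_P(k)=r_P\,\frac{k^n}{n!}+O(k^{n-1}),\qquad n=\dim\Ch .
  \label{hilbert}
\end{equation}
Here $r_P$ is the sum, over the $n$-dimensional components of $\Ch$, of
the degree times the length of $M$ at the generic point.

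For a point $\xi\in F^q$, let $\Gamma(\xi)$ be the space of
$\gamma\in F^{p-1}$ such that $\sum g_j(\xi)\gamma_j=0$ for every
relation $\sum g_jm_j=0$. It is dual to the fiber of $M$ at $\xi$, so it
is nonzero exactly when $\xi\in\Ch$. The next lemma allows us to
differentiate any algebraic identity satisfied by $B$ in the direction of
a plane wave.

\begin{lemma}\label{derivation}
Let $\xi\in\Ch$ and $\gamma\in\Gamma(\xi)$ be nonzero. There is a
$\C$-linear derivation $\theta$ of $F$ such that
\[
  \theta B_j=\gamma_j\,\xi\,\tr\xi\qquad(j=2,\dots,p).
\]
Moreover, $\xi\in V_L(B)$ for a line $L\subset F^{p-1}$ with direction
$\gamma$.
\end{lemma}

\begin{proof}
Sending the class of $\delta y_{j,\alpha}$ to $\gamma_j\xi^\alpha$, for
$|\alpha|=2$, defines a linear form on $\Omega_2/\Omega_1$. Extend it to
an $F$-linear form on $\Omega$ and compose with $\delta$ to obtain
$\theta$. For the last assertion apply $\theta$ to $[B_i,B_j]=0$ and use
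Lemma \ref{linalg}(b).
\end{proof}

We come to the central step. It compares two expressions for the first
variation of an eigenvalue: the one given by an eigenvector and the one
given by a trace.

\begin{proposition}\label{key}
Every irreducible component $\Sigma$ of $\Ch$ either lies in a single
space $V_L(B)$ or spans an isotropic subspace.
\end{proposition}

\begin{proof}
All spaces in this proof are those of $B$. Suppose first that $\Sigma$
lies in no single $V^\mu$. Then there are $\mu\ne\mu'$ such that a
general $\xi\in\Sigma$ has nonzero components in both $V^\mu$ and
$V^{\mu'}$. By Lemmas \ref{derivation} and \ref{linalg}(a), such a $\xi$
lies in $V_L$ for the line $L$ joining $\mu$ to $\mu'$. Hence
$\Sigma\subset V_L$.

Suppose now that $\Sigma\subset V^\mu$. Put $N_j=B_j-\mu_j$ and
$q_\mu=\dim V^\mu$. For nonzero $\xi\in\Sigma$ and $\gamma\in\Gamma(\xi)$,
the line of Lemma \ref{derivation} passes through $\mu$. Thus
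\[
  N_j\xi=\gamma_j\eta
\]
for some $\eta$. On the open subset of $\Sigma$ where some $N_j\xi\ne0$,
this equation shows that $[\gamma]\in{\bf P}^{p-2}$ is a regular function
of $\xi$. If that subset is empty, or if the function is constant, then
$\Sigma$ lies in one $V_L$. In the remaining case $q_\mu\ge2$, and the
pairs $(\xi,\xi')$ whose vectors $\gamma,\gamma'$ are linearly
independent are dense in $\Sigma\times\Sigma$.

For such a pair, the symmetry of $N_j$ gives
$\gamma_j\,(\eta\cdot\xi')=\gamma'_j\,(\xi\cdot\eta')$ for all $j$, so
both sides vanish. By density $N_j\xi\cdot\xi'=0$ on all of
$\Sigma\times\Sigma$. In particular
\begin{equation}
  N_j\xi'\cdot\xi'=0\qquad(\xi'\in\Sigma). \label{null}
\end{equation}

Take such a pair again, and let $\theta$ be the derivation attached to
$\xi$ and $\gamma$. Choose $w_2,\dots,w_p\in F$ with
$\sum w_j\gamma_j=1$ and $\sum w_j\gamma'_j=0$. Then
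$\sum w_jN_j\xi'=0$. Apply $\theta$ to this equation and take the dot
product with $\xi'$. The terms containing $\theta w_j$ vanish by
(\ref{null}). The term containing $\theta\xi'$ vanishes because
$\sum w_jN_j$ is symmetric and kills $\xi'$. What is left is
\begin{equation}
  (\xi\cdot\xi')^2=\Big(\sum_jw_j\,\theta\mu_j\Big)\,(\xi'\cdot\xi').
  \label{variation}
\end{equation}

To compute $\theta\mu_j$, let $\pi$ be the spectral projection onto
$V^\mu$, so that $q_\mu\mu_j=\mathrm{trace}(\pi B_j)$. From $\pi^2=\pi$
we see that $\theta\pi$ maps the image of $\pi$ into its kernel, and the
kernel into the image. Since $B_j$ preserves both, $(\theta\pi)B_j$ has
trace zero. Hence
\[
  q_\mu\,\theta\mu_j=\mathrm{trace}(\pi\,\theta B_j)
     =\gamma_j\,(\xi\cdot\xi),
\]
and (\ref{variation}) becomes
\[
  q_\mu\,(\xi\cdot\xi')^2=(\xi\cdot\xi)(\xi'\cdot\xi').
\]
By density this holds on all of $\Sigma\times\Sigma$. Setting $\xi'=\xi$
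and using $q_\mu\ge2$, we find that $\xi\cdot\xi=0$ on $\Sigma$. The same
identity then gives $\xi\cdot\xi'=0$ for all $\xi,\xi'\in\Sigma$.
\end{proof}

By Lemma \ref{derivation} we have $\Ch\subset\Xi(B)$. The proposition and
Lemma \ref{special} therefore give
\[
  \dim\Ch\le d(B)\le d(A).
\]
Together with (\ref{kolchin}) and (\ref{hilbert}), this proves the upper
bound in Theorem \ref{main}. For diagonal elements the same method
controls the leading coefficient.

\begin{proposition}\label{leading}
Let $A$ be diagonalizable, let $d=d(A)$, and suppose that $\dim\Ch=d$.
Each $d$-dimensional component $\Sigma$ of $\Ch$ is a space $V_L(B)$, and
$M$ has length one at its generic point. If $d\ge3$, these components are
mutually orthogonal.
\end{proposition}

\begin{proof}
By (\ref{diagd}) and Lemma \ref{special}, $d_2(B)<d$ and $d_1(B)\le d$.
So Proposition \ref{key} gives $\Sigma=V_L(B)$ for some $L$. This space
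is nondegenerate by Lemma \ref{special}(iii), because the spaces $V_K(A)$
are nondegenerate and of dimension at most $d$. Write
$B_j=\lambda_j+\gamma_jN$ on $\Sigma$.

\emph{The eigenspaces of $N$ have dimension one.} Otherwise $\Sigma$
contains a plane $E$ on which each $B_j$ is a scalar $\mu_j$. Take
nonzero $\xi\in\Sigma$ and $\beta\in\Gamma(\xi)$. Apply their derivation
to $B_j\eta=\mu_j\eta$, for $\eta\in E$, and take the dot product with
$\eta$. The result is
\[
  \beta_j\,(\xi\cdot\eta)^2=(\theta\mu_j)\,(\eta\cdot\eta).
\]
As $\Sigma$ is nondegenerate, every linear form on $E$ is the dot product
with some $\xi\in\Sigma$. So the squares of all linear forms on $E$ are
multiples of one quadratic form, which is impossible. In particular $\xi$
and $N\xi$ are independent for general $\xi\in\Sigma$. For such $\xi$,
Lemma \ref{derivation} and (\ref{line}) show that $\Gamma(\xi)=F\gamma$.

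\emph{The length is one.} In this paragraph $\xi$ is the vector of
indeterminates. Applying $\delta$ to $[B_i,B_j]=0$ gives the relations
\[
  (B_i\xi\wedge\xi)\,m_j=(B_j\xi\wedge\xi)\,m_i
\]
in $M$. They keep their form if we add scalars to the $B_j$, or make the
same $F$-linear substitution in the $B_j$ and the $m_j$. We may thus
assume that $B_2=N$ on $\Sigma$, and that $\Sigma$ is the common kernel
of the $B_j$ with $j\ge3$. Write $\xi=\xi'+\xi''$ according to the
invariant decomposition $\Sigma\oplus\Sigma^\perp$, and localize at the
ideal of $\Sigma$. For $i=2$ and $j\ge3$, the component of the relation
in $\bigwedge^2\Sigma$ is $(N\xi'\wedge\xi')\,m_j=0$, so $m_j=0$. The
component in $\Sigma^\perp\otimes\Sigma$ then gives $(B_j\xi'')\,m_2=0$.
These $B_j$ have no common kernel on $\Sigma^\perp$, so $\xi''m_2=0$. The
localized module is therefore cyclic and killed by the ideal of $\Sigma$.

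\emph{Orthogonality.} Let $d\ge3$, and let $\Sigma'=V_{L'}(B)$ be another
$d$-dimensional component, with operator $N'$. If $L'$ is parallel to
$L$, the two lines are disjoint and Lemma \ref{linalg}(a) applies.
Otherwise choose an affine function $w$ which vanishes on $L'$ and has
$\sum_{j\ge2}w_j\gamma_j=1$. Let $\theta$ be the derivation attached to a
general $\xi\in\Sigma$ and to $\gamma$. Applying it to $B_w\eta=0$, for
$\eta\in\Sigma'$, we obtain as before
\[
  (\xi\cdot\eta)^2=-\,\eta\cdot B_{\theta w}\,\eta .
\]
On $\Sigma'$ the operator $B_{\theta w}$ is a linear combination of $1$
and $N'$. If $\xi$ were not orthogonal to the nondegenerate space
$\Sigma'$, this combination would have rank one. Then $N'$ would have an
eigenspace of dimension $d-1\ge2$, which we have excluded.
\end{proof}

Thus $r_P$ is the number of $d$-dimensional components of $\Ch$. If
$d\ge3$, Lemma \ref{special}(iv) yields $r_P$ mutually orthogonal spaces
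$V_L(A)$ of dimension $d$. Their lines share no point of the spectrum, so
$r_P\le r$. If $d=q=2$, there is only one such component, and $r_P=1$.
This proves the upper bound of Theorem \ref{count} in these two cases.

\section{Existence results}

The lower bounds come from the following superposition principle. When
the $\xi_\sigma$ form an orthonormal basis of eigenvectors, it gives the
solutions of \cite{CT}.

\begin{proposition}\label{waves}
Let $\xi_\sigma\in V_{L_\sigma}$ be finitely many vectors, where
$L_\sigma$ has direction $\gamma^\sigma$. Suppose that for each pair
$\sigma\ne\tau$, either $\gamma^\sigma$ and $\gamma^\tau$ are
proportional or $\xi_\sigma\cdot\xi_\tau=0$. Then
\[
  f_j(u)=\half\,u\cdot A_ju
     +\sum_\sigma\gamma^\sigma_j\,\varphi_\sigma(\xi_\sigma\cdot u)
\]
solves (\ref{pde}) for arbitrary holomorphic germs
$\varphi_\sigma(t)=O(t^3)$.
\end{proposition}

\begin{proof}
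We have
$H_{f_j}=A_j+\sum\gamma_j^\sigma\varphi_\sigma''\,\xi_\sigma\tr\xi_\sigma$.
The terms of $[H_{f_i},H_{f_j}]$ which are linear in the
$\varphi_\sigma$ vanish by Lemma \ref{linalg}(b). The remaining terms are
\[
  \sum_{\sigma<\tau}\varphi_\sigma''\varphi_\tau''\,
  (\gamma_i^\sigma\gamma_j^\tau-\gamma_j^\sigma\gamma_i^\tau)\,
  (\xi_\sigma\cdot\xi_\tau)\ \xi_\sigma\wedge\xi_\tau ,
\]
and they vanish by hypothesis.
\end{proof}

Let $\Sigma$ be a cone $V_L$ or $\Xi\cap I$ of dimension $d=d(S)$. Any
finite subset of $\Sigma$ satisfies the hypothesis, provided that in the
first case we always use the line $L$. The span of the powers
$(\xi\cdot u)^m$, for $\xi\in\Sigma$, is dual to the part of degree $m$
of the coordinate ring of $\Sigma$. By Noether normalization its
dimension is at least $\binom{m+d-1}{d-1}$. Choose that many independent
powers for each $m=3,\dots,k$. We obtain an affine space of polynomial
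solutions of degree at most $k$ whose dimension is
$\binom{k+d}d-\binom{d+2}2$. With Lemma \ref{linalg}(c), this completes
the proof of Theorem \ref{main}.

If $S$ is diagonal, lines which share no point of the spectrum have
orthogonal and independent spaces $V_L$. We may then use several of them
at once, and the dimensions add. This completes the proof of Theorem
\ref{count} when $d\ge3$ or $q=2$. In the remaining case, $d=2<q$, the
spectrum consists of distinct points with no three collinear, and the
assertion follows from Theorem \ref{explicit}.

\section{The general solution}

We now prove Theorem \ref{explicit}. The construction is a local
holomorphic form of Zakharov's dressing method \cite{Zakharov}; compare
also the vectorial Ribaucour transformation in \cite{DFT}. After an
orthogonal change of coordinates, the standard basis vector $e_a$ is a
joint eigenvector with eigenvalue $\lambda_a$.

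The data are holomorphic germs $\Lambda_{ab}(s,t)$ and germs $h_a(s)$
with values in row vectors of length $p$, for $1\le a,b\le q$, such that
\[
  \Lambda_{ab}(s,t)=-\Lambda_{ba}(t,s),\quad \Lambda_{aa}=0,\quad
  \Lambda_{ab}(0,0)=0,\quad h_a(s)=s\,(1,\lambda_a)+O(s^2).
\]
They are \emph{normalized} if the first entry of each $h_a(s)$ is $s$.
The normalized data are the parameters in the theorem.

For $q$-tuples $\phi,\psi$ of functions of one variable, which may also
depend on parameters $x=(x_1,\dots,x_q)$, put
\[
  \langle\phi,\psi\rangle=\sum_a\left(\int_0^{x_a}\phi_a(t)\psi_a'(t)\,dt
      +\half\,\phi_a(0)\psi_a(0)\right),
\]
so that
\begin{equation}
  \langle\phi,\psi\rangle+\langle\psi,\phi\rangle
     =\sum_a\phi_a(x_a)\psi_a(x_a). \label{parts}
\end{equation}
Define $(T\psi)_a(s)=\langle\Lambda_{a\bullet}(s,\cdot),\psi\rangle$. The
skew symmetry of $\Lambda$ makes $\langle T\phi,\psi\rangle$ skew in
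$\phi$ and $\psi$. Give power series the norm
$\sum|c_\alpha|\,\epsilon^{|\alpha|}$, summed over all entries. A check
on monomials shows that $\|T\psi\|\le\|\Lambda\|\,\|\psi\|$, and that
total degrees add. Since $\Lambda(0,0)=0$, the operator $1-T$ is
invertible for small $\epsilon$. We define the rows of $X$ by
\begin{equation}
  X_a(x)=Y_a(x_a),\qquad Y=(1-T)^{-1}h . \label{dress}
\end{equation}

\emph{The formula gives an integral manifold.} Put
\[
  R_b=(1-T)^{-1}\Lambda_{\bullet b}(\cdot,x_b),\qquad
  \rho_{ab}=(R_b)_a(x_a),\qquad \ell_b=Y_b'(x_b).
\]
Differentiating $Y=h+TY$ with respect to the parameter $x_b$ gives
$\partial_bY=R_b\ell_b$. Hence
\begin{equation}
  \partial_bX_a=O_{ab}\,\ell_b,\qquad O=1+\rho. \label{frame}
\end{equation}
The equations defining $R_b$ and $R_c$ give
\begin{align*}
  \langle R_b,R_c\rangle
    &=-(TR_c)_b(x_b)+\langle TR_b,R_c\rangle\\
    &=-\rho_{bc}+\Lambda_{bc}(x_b,x_c)+\langle TR_b,R_c\rangle .
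\end{align*}
The last two terms are skew in $b,c$. So (\ref{parts}) yields
$\tr\rho\,\rho=-\rho-\tr\rho$, which says that $O$ is orthogonal. Then
$\tr(\partial_bX)\,\partial_cX=0$ for $b\ne c$, and (\ref{isotropic})
holds. At $x=0$ we have $X=0$, $O=1$ and $\ell_b=(1,\lambda_b)$, so the
tangent space is $S$.

\emph{Every germ arises.} Let $f$ solve (\ref{pde}). Near $0$ its
Hessians have a holomorphic orthonormal frame of joint eigenvectors
$o_a(u)$, with $o_a(0)=e_a$ and with eigenvalues $\lambda_a(u)$.
Differentiating the eigenvalue equation gives, for distinct $a,b,c$,
\[
  D^3f(o_a,o_b,o_c)=(\lambda_a-\lambda_b)\ (\partial_{o_c}o_a)\cdot o_b .
\]
The left side is symmetric in $b,c$, while $\lambda_a-\lambda_b$ and
$\lambda_a-\lambda_c$ are independent. So both sides vanish. It follows
that $[o_b,o_c]\cdot o_a=0$, and each hyperplane field $o_a^\perp$ has a
first integral $x_a=u_a+O(|u|^2)$. In the coordinates $x$ the germ
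satisfies $\partial_bX_a=O_{ab}\ell_b$ for some row vectors $\ell_b$,
where $O$ is the orthogonal matrix with columns $o_b$.

Such a solution is determined by the restrictions of the $O_{ab}$, $a<b$,
to the $(x_a,x_b)$-planes and of the $X_a$ to the $x_a$-axes. Indeed,
suppose that two solutions have the same restrictions. Let $\dot O$ and
$\dot\ell$ be their differences in the lowest degree $m\ge1$ in which
$(O,\ell)$ differ, and let $\dot X$ be the difference in degree $m+1$.
Then $\dot O$ is skew and
\[
  \partial_b\dot X_a=\dot O_{ab}\,(1,\lambda_b)+\delta_{ab}\,\dot\ell_b .
\]
For distinct $a,b,c$, equality of mixed partials gives
$\partial_c\dot O_{ab}=0$, because $(1,\lambda_b)$ and $(1,\lambda_c)$
are independent. So $\dot O_{ab}$ depends only on $x_a,x_b$, and is zero.
Then $\dot X_a$ depends only on $x_a$, and is zero. Thus $\dot\ell=0$ as
well, a contradiction.

It remains to realize given restrictions by (\ref{dress}). The map which
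sends $\Lambda$ to the restrictions of the $\rho_{ab}$ is the identity
plus a series of $n$-linear terms, $n\ge2$, of norm at most $C^n$, with
$C$ independent of $\epsilon$. By the inverse function theorem its image
contains a ball, of radius independent of $\epsilon$, in the space of
series vanishing at $0$. For small $\epsilon$ the given restrictions of
the $O_{ab}$ lie in this ball, and this provides $\Lambda$. The map which
sends $h$ to the restrictions of the $X_a$ is linear. It differs from the
identity by an operator which raises the order of vanishing and has small
norm for small $\epsilon$. This provides $h$. Finally, the construction
is unaffected by a change of parameter in each variable $x_a$ separately,
so the data can be normalized.

\emph{Uniqueness and the count.} For $m\ge3$, let the data of
\emph{level} $m$ be the part $\dot\Lambda$ of degree $m-2$ of $\Lambda$
and the part $(0,\dot h_a)$ of degree $m-1$ of the normalized $h_a$. They
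first affect $X_a$ in degree $m-1$, where they contribute
\[
  (0,\dot h_a(x_a))
   +\sum_b\,(1,\lambda_b)\int_0^{x_b}\dot\Lambda_{ab}(x_a,t)\,dt .
\]
Pass to the coordinate $u=x+O(|x|^2)$, the first column of $X$. The part
of degree $m$ of $f$ is then a polynomial in the data of lower level,
plus a term $g$ with
\[
  \partial_ag=\dot h_a(u_a)
   +\sum_b\,(\lambda_b-\lambda_a)\int_0^{u_b}\dot\Lambda_{ab}(u_a,t)\,dt .
\]
This term determines $\dot\Lambda$, through $\partial_a\partial_bg$, and
then $\dot h$. So distinct normalized data give distinct germs. Moreover,
the $k$-jets of solutions form the image of an injective polynomial map
defined on the data of levels $3,\dots,k$. Level $m$ has dimension
$\binom q2(m-1)+(p-1)q$, and summing over $m$ completes the proof of
Theorem \ref{explicit}.

\subsection*{Remark.}
For an integral element $S$ which is not assumed generic, one can still
decide when the tangent germs form an infinite-dimensional family. This
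happens if and only if some hyperplane of $S$ commutes with a matrix
outside $S$. The argument is the usual criterion for finite type
\cite{BCG}. Write the germs as graphs of maps $g$ from $S$ to a
complement $S'$. If a nonzero $\psi\in S'$ commutes with the hyperplane
$\ker\xi$, then $g=\varphi(\xi(x))\,\psi$ is a solution for every
$\varphi(t)=O(t^2)$. If there is no such pair $\xi,\psi$, the linearized
system $(x,dg(y))=(y,dg(x))$ has injective symbol at every $\xi\ne0$. By
the Nullstellensatz it has no nonzero homogeneous solutions of high
degree. The lowest term of the difference of two germs is such a
solution, so the germs are determined by their jets of a fixed order.

Two questions are not settled here: the number of variables when $S$ is
not generic, and the number of functions when $S$ is generic but not
diagonal.

\end{document}
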